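\documentclass[envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\PO}{\mathcal{P}_1}
\newcommand{\PT}{\mathcal{P}_2}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\Until}{\mathsf{Until}}
\newcommand{\QSAT}{\mathsf{QSAT}}
\newcommand{\eps}{\varepsilon}

\title{Solving games with ordered \texorpdfstring{$\omega$}{w}-regular objectives\\ in almost quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a game with ordered objectives, plays are compared through a preorder on the sets of objectives that they satisfy. The threshold problem asks whether Player~1 can guarantee a given level in this preorder. Bruy\`ere, Hautem and Raskin proved that it is fixed parameter tractable. For parity, Rabin, Streett and Muller objectives, their bound is $|V|^5$ times a doubly exponential function of the parameters, and the best general algorithms found since are still cubic on dense graphs. We solve the problem for every preorder in time $O(F\cdot c^m\cdot|V|^{2+\eps})$. Here $m$ is the total number of colors or pairs of the $n$ objectives, $c$ depends only on $\eps>0$, and $F$ is $m!$ for Muller, $m!\,n^m$ for Rabin and Streett, and $n^m$ for parity objectives. For the lexicographic preorder, the last two factors drop to $m!$ and $n^{m/2}$. The bound is new even for one objective: for parity games with three colors we improve $O(|V|^{2.5})$ to $O(|V|^2\log|V|)$. The exponent $2$ is optimal. We also prove that replacing any of the five factors $F$ by $F^{1-\eps}$ would give an exponential improvement over exhaustive search for the satisfiability of general Boolean circuits, or for its variant with a constant number of quantifier blocks.
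\end{abstract}

\section{Introduction}\label{sec:intro}

The synthesis of a reactive system can be phrased as a game on a graph $(V,E)$, in which Player~1 is the system and Player~2 is its environment. A realistic specification has several requirements, and they may be impossible to enforce together. \emph{Ordered games}~\cite{BBMU,BHR} model this situation. There are $n$ objectives, each play receives the vector in $\{0,1\}^n$ that tells which of them hold, and a preorder $\precsim$ ranks these vectors. The \emph{threshold problem} asks whether Player~1 can force a vector that is at least as good as a given one.

The graph is usually far larger than the specification, which calls for a parameterized analysis. The main theorem of Bruy\`ere, Hautem and Raskin~\cite{BHR} states that the threshold problem is fixed parameter tractable for monotonic preorders and for all the usual $\omega$-regular objectives. Their bounds are at most quadratic in $|V|$ for reachability, safety, B\"uchi and co-B\"uchi objectives. For parity, Rabin, Streett and Muller objectives, they are $|V|^5$ times a doubly exponential function of the total number $m$ of colors or pairs. Later algorithms based on universal trees~\cite{JL,MST,HJP} bring the dependence on $m$ down to $2^{O(m\log m)}$. Their bounds all contain the product $|V|\cdot|E|$, which is cubic on dense graphs.

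In this paper we ask how small the two factors of the running time can be made.

\medskip\noindent{\bf Contributions.~}
First, we solve the threshold problem for parity, Rabin, Streett and Muller objectives in time \emph{almost quadratic} in $|V|$, for every preorder, monotonic or not (Theorem~\ref{thm:main} and Table~\ref{table:main}). The algorithm applies to any objective described by a Zielonka-like tree, and it is linear in the size of that tree (Theorem~\ref{thm:tree}). It has two ingredients.
\begin{enumerate}
\item We describe the winning region by a system of inclusions between unknown sets of vertices. The unknowns are grouped into nested \emph{boxes}, and in the intended solution most boxes add only a few vertices to the region built so far (Proposition~\ref{prop:system}).
\item A box that adds fewer than $2^j$ elements needs only $O(2^j|V|)$ edges. These edges depend on the solution, so they are not known in advance. We show that each box can collect them from the enclosing box while the system is being solved (Proposition~\ref{prop:sparse}). This is the main new step.
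\end{enumerate}
In particular, parity games with any fixed number $d$ of colors are solved in time $O(|V|^2\log^{\lfloor d/2\rfloor}|V|)$ (Corollary~\ref{cor:single}).

Second, we obtain a smaller dependence on the parameters for the \emph{lexicographic preorder} (Theorem~\ref{thm:lexi}).

Third, we give \emph{matching lower bounds} (Theorem~\ref{thm:lower}). The exponent of $|V|$ is optimal for the simple reason that the graph must be read. For the parameters, our results are reductions: a smaller exponent in any row of Table~\ref{table:main} gives a faster algorithm for plain or quantified circuit satisfiability. For instance, solving Rabin games with $k$ pairs in time $(k!)^{1-\eps}|V|^{O(1)}$ would decide the satisfiability of a circuit $\varphi$ with $N$ inputs in time $2^{(1-\delta)N}|\varphi|^{O(1)}$ for some $\delta>0$. The possibility of lowering this exponent of $k!$ is raised in~\cite{MST}.

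\medskip\noindent{\bf Related work.~}
After the quasipolynomial algorithm of Calude et al.~\cite{Calude}, parity games with a fixed number of colors were solved in time $|V||E|\log^{O(1)}|V|$~\cite{JL,Fearnley}. Majumdar, Sa\u{g}lam and Thejaswini~\cite{MST} extended universal trees to Rabin games and obtained the dependence $(k!)^{1+o(1)}$. The closest work is that of Hausmann, Jurdzi\'nski and Piterman~\cite{HJP}, who combine universal trees with Zielonka trees. They solve Boolean B\"uchi (Emerson--Lei) games with $d$ variables in time $O(d\log d\cdot d!\cdot|E|\cdot u)$, where $u\geq|V|$ is the size of a universal tree. The linear dependence on the Zielonka tree is thus due to them, and our gain is to replace $|E|$ by $|V|$. The polynomial algorithms recently announced for parity games (see~\cite{Comin}) have a large degree and do not improve these bounds.

For dense graphs, Chatterjee and Henzinger~\cite{CH} solve B\"uchi games in time $O(|V|^2)$. Their method extends to generalized B\"uchi games~\cite{CDHL}, and it gives $O(|V|^{2.5})$ for parity games with three colors~\cite{CHL}. We borrow their idea of bounding out-degrees for the edges of one player and in-degrees for the edges of the other. The nesting of our boxes follows the universal tree of~\cite{JL}, in the recursive form used in~\cite{LPSW}. Unfolding nested fixpoints along such a tree appears in~\cite{ANP}.

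Calude et al.~\cite{Calude} and Casares et al.~\cite{CPPST} exclude time $2^{o(m\log m)}|V|^{O(1)}$ for Muller and Rabin games under the Exponential Time Hypothesis. This leaves the constant in the exponent open. Moreover, refutations of that hypothesis have recently been announced (see~\cite{ETH1,ETH2}). We therefore reduce from general circuits, for which we know of no algorithm that saves a constant fraction of the exponent. Our reductions build on the arena and the encoding by orderings of~\cite{CPPST}, and on the strategies of~\cite{DJW}. Quantified formulas were encoded in Muller games by Hunter and Dawar~\cite{HD}, and they were proposed as a source of fine-grained hardness in~\cite{BC}.

\medskip\noindent{\bf Structure of the paper.~}
Section~\ref{sec:prelim} introduces ordered games and decomposition trees. Section~\ref{sec:main} contains the main theorem and its proof. Lexicographic games are treated in Section~\ref{sec:lexi}, and the lower bounds in Section~\ref{sec:lower}.

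\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$. Algorithms are deterministic and run on a unit-cost RAM.

\paragraph{\bf Game structures.~}
A \emph{game structure} $G=(V_1,V_2,E)$ is a finite directed graph on $V=V_1\uplus V_2$ in which each vertex has a successor. A \emph{play} is an infinite path $\pi$, and $\Inf(\pi)$ is the set of vertices that it visits infinitely often. At a vertex of $V_i$, player $\mathcal P_i$ chooses the next vertex, using a \emph{strategy} that may depend on the whole history. An \emph{objective} is a set $\Omega$ of plays. A player \emph{ensures} $\Omega$ from $v$ if he has a strategy all of whose plays from $v$ lie in $\Omega$. All our objectives are Borel, so from each vertex either $\PO$ ensures $\Omega$ or $\PT$ ensures its complement~\cite{Martin}. The \emph{winning region} is the set of vertices from which $\PO$ ensures $\Omega$.

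For $X\subseteq V$, the set $\Pre(X)$ consists of the vertices of $V_1$ with some successor in $X$ and the vertices of $V_2$ with all their successors in $X$. Note that $\Pre(\emptyset)=\emptyset$.

\paragraph{\bf $\omega$-regular objectives.~}
We mainly use the following objectives.
\begin{itemize}
\item A \emph{parity} objective with $d$ colors is given by a map $p$ from $V$ to an interval of $d$ integers. It requires $\min p(\Inf(\pi))$ to be even.
\item A \emph{Rabin} objective with $k$ pairs $(E_i,F_i)$ of subsets of $V$ requires that, for some $i$, the set $\Inf(\pi)$ avoids $E_i$ and meets $F_i$. A \emph{Streett} objective is the complement of a Rabin objective.
\item A \emph{B\"uchi} objective requires $\Inf(\pi)$ to meet a given target set. A \emph{Boolean B\"uchi} objective with $d$ variables is a Boolean function of $d$ B\"uchi objectives, which we assume to be given by its truth table.
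\item A \emph{Muller} objective with $d$ colors is a Boolean B\"uchi objective whose $d$ target sets, the color classes, partition $V$.
\end{itemize}

\paragraph{\bf Ordered games.~}
An \emph{ordered game} $(G,\Omega_1,\ldots,\Omega_n,\precsim)$ has $n$ objectives and a preorder $\precsim$ on $\{0,1\}^n$. The \emph{payoff} of a play $\pi$ is the vector $\nu$ with $\nu_i=1$ exactly when $\pi\in\Omega_i$. Given $\mu\in\{0,1\}^n$ and $v_0\in V$, the \emph{threshold problem} asks whether $\PO$ ensures from $v_0$ that the payoff $\nu$ satisfies $\mu\precsim\nu$. We assume that this comparison takes time polynomial in $n$. The preorder is \emph{monotonic} if it contains the componentwise order. The \emph{lexicographic} preorder compares two payoffs at the first index where they differ.

We write $m$ for the total number of colors (parity, Muller) or pairs (Rabin, Streett) of $\Omega_1,\ldots,\Omega_n$. Each objective has at least one, so $n\leq m$.

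\paragraph{\bf Decomposition trees.~}
We use a relaxed form of Zielonka trees~\cite{Zielonka,DJW} that is easy to combine.

\begin{definition}\label{def:tree}
A \emph{decomposition tree} of an objective $\Omega$ is a finite rooted tree $Z$. Each node $t$ carries a set $U_t\subseteq V$ and is declared \emph{winning} or \emph{losing}, subject to two conditions.
\begin{itemize}
\item The root carries $V$, and $U_s\subseteq U_t$ for each child $s$ of $t$.
\item If a play $\pi$ satisfies $\Inf(\pi)\subseteq U_t$, and $\Inf(\pi)\not\subseteq U_s$ for every child $s$ of $t$, then $\pi\in\Omega$ if and only if $t$ is winning.
\end{itemize}
The tree is \emph{alternating} if each edge joins a winning node and a losing node.
\end{definition}

We write $|Z|$ for the number of nodes, and the \emph{height} counts edges. If $\Omega$ has a decomposition tree, then membership in $\Omega$ depends only on $\Inf(\pi)$, so it is not affected by finite prefixes. Exchanging winning and losing nodes gives a decomposition tree of the complement. The next examples are classical.

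\begin{proposition}\label{prop:trees}
\begin{enumerate}
\item A parity objective with $d$ colors has an alternating decomposition tree of height $d-1$ with one leaf.
\item A Rabin or Streett objective with $k$ pairs has an alternating decomposition tree of height $2k$ with $k!$ leaves.
\item A Boolean B\"uchi objective with $d$ variables, and hence a Muller objective with $d$ colors, has a decomposition tree of height $d$ with $d!$ leaves.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take a path with one node for each color $a$. This node carries $\{v\mid p(v)\geq a\}$ and is winning if $a$ is even.

(2) For a Rabin objective, the losing nodes are the sequences $\sigma$ of distinct indices of pairs, and $U_\sigma=V\setminus\bigcup_{i\in\sigma}(E_i\cup F_i)$. For each $i\notin\sigma$, the node $\sigma$ has a winning child that carries $U_\sigma\setminus E_i$ and whose only child is $\sigma i$. For a Streett objective, take the complement.

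(3) The nodes are the sequences $\sigma$ of distinct variables, ordered by extension. The set $U_\sigma$ is $V$ minus the target sets of the variables in $\sigma$. The node is winning if the function is true when exactly these variables are false.
\qed\end{proof}

\section{Almost quadratic complexity of ordered $\omega$-regular games}\label{sec:main}

The following theorem is the main result of the paper.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a constant $c$ such that the threshold problem for ordered Muller, Rabin, Streett and parity games, with an arbitrary preorder, is solved in time
$$O(F\cdot c^m\cdot|V|^{2+\eps}),$$
where $F$ is given in the first three rows of Table~\ref{table:main}. For fixed $m$, the time is $O(|V|^2\log^{2m+1}|V|)$.
\end{theorem}

\begin{table}
\centering
\begin{tabular}{|c|c||c|c|}
\hline
~Preorder~ & ~Objectives~ & ~Factor $F$~ & ~Quantifier blocks $q$ in Theorem~\ref{thm:lower}~\\
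\hline\hline
arbitrary & Muller & $m!$ & $1$\\
arbitrary & ~Rabin, Streett~ & $m!\cdot n^m$ & $2$\\
arbitrary & parity & $n^m$ & a constant depending on $\eps$\\
\hline
~lexicographic~ & Rabin, Streett & $m!$ & $1$\\
lexicographic & parity & $n^{m/2}$ & $1$\\
\hline
\end{tabular}
\medskip
\caption{Dependence on the number $n$ of objectives and on the total number $m$ of colors or pairs. Replacing $F$ by $F^{1-\eps}$ would speed up circuit satisfiability with $q$ quantifier blocks.}
\label{table:main}
\end{table}

We derive it from a result on games with one objective. From now on, let $J=\lfloor\log|V|\rfloor+2$, so that $2|V|<2^J\leq4|V|$.

\begin{theorem}\label{thm:tree}
Given $G$ and a decomposition tree $Z$ of $\Omega$ with at most $h$ losing nodes on each branch, the winning region can be computed in time
$O\big(|Z|\cdot\binom{h+J}{h}\cdot|V|^2\big)$.
\end{theorem}

The proof has three steps. We recall how the winning region decomposes along $Z$, we turn this decomposition into a system of inclusions, and we solve the system while looking at few edges. We fix $G$, $\Omega$ and $Z$, and we denote the winning region by $W$.

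\paragraph{\bf Relative dominions.~}
For disjoint sets $D,A\subseteq V$, let $\Until(D,A)$ be the set of plays that either reach $A$ with all earlier vertices in $D$, or stay in $D$ forever and belong to $\Omega$. We write $A\sqsubseteq B$ if $A\subseteq B$ and $\PO$ ensures $\Until(B\setminus A,A)$ from every vertex of $B$. Since $\Omega$ is not affected by finite prefixes, the following properties hold.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item If $A\sqsubseteq B$ and $A\subseteq C\subseteq B$, then $C\sqsubseteq B$.
\item If $A\sqsubseteq C$ and $C\sqsubseteq B$, then $A\sqsubseteq B$. Indeed, $\PO$ changes strategy when the play reaches $C$.
\item If $A\subseteq B\subseteq A\cup\Pre(A)$, then $A\sqsubseteq B$.
\item The set $C$ of vertices from which $\PO$ ensures $\Until(D,A)$ satisfies $A\sqsubseteq C\subseteq A\cup D$. Indeed, a winning strategy does not leave $C$ before $A$ is reached. In particular, $W$ is the largest set with $\emptyset\sqsubseteq W$.
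\end{enumerate}

The next lemma is the argument of McNaughton and Zielonka~\cite{McNaughton,Zielonka}, in the form that we need.

\begin{lemma}\label{lem:unfold}
Let $t$ be a node with children $s_1,\ldots,s_r$, where $r\geq0$, and let $A\subseteq B\subseteq A\cup U_t$.
\begin{enumerate}
\item If $t$ is winning, then $A\sqsubseteq B$ if and only if $B\subseteq A\cup\Pre(B)$ and $A\cup(B\setminus U_{s_i})\sqsubseteq B$ for all $i$.
\item If $t$ is losing and $A\sqsubseteq B$, then there is a sequence $A=C_0\sqsubseteq C_1\sqsubseteq\cdots\sqsubseteq C_e=B$ in which each difference $C_{l+1}\setminus C_l$ is included in $\Pre(C_l)$ or in one of the sets $U_{s_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=B\setminus A$.

(1) The conditions are necessary by the definition of $\sqsubseteq$ and by (P1). Conversely, assume that they hold. Until $A$ is reached, $\PO$ goes cyclically through phases $i=1,\ldots,r$. In phase $i$ he follows a strategy for $A\cup(B\setminus U_{s_i})\sqsubseteq B$. When the play is in $D\setminus U_{s_i}$, he forces one more step inside $B$ and starts the next phase. If $r=0$, he simply keeps the play in $B$.

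A play that never reaches $A$ stays in $D\subseteq U_t$. If one phase lasts forever, the play is in $\Omega$. Otherwise $\Inf(\pi)\not\subseteq U_{s_i}$ for all $i$, and the play is in $\Omega$ because $t$ is winning.

(2) By (P1) and induction on $|D|$, it suffices to find a suitable $C_1\neq A$ when $D\neq\emptyset$. If $D$ meets $\Pre(A)$, take $C_1=A\cup(D\cap\Pre(A))$ and use (P3). If, for some $i$, $\PO$ ensures $\Until(D\cap U_{s_i},A)$ from a vertex of $D$, take the set given by (P4).

Suppose that neither case occurs. From a vertex of $D$, and as long as the play stays in $D$, let $\PT$ go cyclically through phases $i=1,\ldots,r$. In phase $i$ he follows a strategy for the complement of $\Until(D\cap U_{s_i},A)$, which exists by determinacy. When the play is in $D\setminus U_{s_i}$, he forces one more step outside $A$ and starts the next phase. This is possible because $D$ avoids $\Pre(A)$. If $r=0$, he simply avoids $A$.

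If the play leaves $D$, then its first vertex outside $D$ is not in $A$. If it stays in $D$, then it is not in $\Omega$, either because one phase lasts forever or because $t$ is losing. This contradicts $A\sqsubseteq B$.
\qed\end{proof}

\paragraph{\bf A system of inclusions.~}
We build a system whose unknowns range over the subsets of $V$. A \emph{box of type $(t,j)$}, where $t$ is a node and $0\leq j\leq J$, is attached to two existing unknowns, its \emph{lower port} $A$ and its \emph{upper port} $B$. We denote it by $A\xrightarrow{(t,j)}B$. It creates some fresh \emph{inner unknowns}, some \emph{sub-boxes} and some constraints. Every box has the constraints
$$A\subseteq B\subseteq A\cup U_t,\qquad\text{and}\qquad A\subseteq X\subseteq B\ \text{ for each of its inner unknowns }X.$$
The rest depends on the type. Let $s_1,\ldots,s_r$ be the children of $t$.
\begin{itemize}
\item If $j=0$, the box has the constraint $B\subseteq A$, no inner unknown and no sub-box.
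\item If $j\geq1$ and $t$ is winning, the box has the inner unknowns $X_1,\ldots,X_r$ and the constraint $B\subseteq A\cup\Pre(B)$. For each $i$, it has the constraint $X_i\subseteq A\cup(V\setminus U_{s_i})$ and the sub-box $X_i\xrightarrow{(s_i,j)}B$.
\item If $j\geq1$ and $t$ is losing, the box has the inner unknowns $X_0,\ldots,X_{r+1}$, the constraints $X_r\subseteq X_{r+1}\subseteq X_r\cup\Pre(X_r)$, and the sub-boxes
$$A\xrightarrow{(t,j-1)}X_0\xrightarrow{(s_1,j)}X_1\xrightarrow{(s_2,j)}\cdots\xrightarrow{(s_r,j)}X_r
\qquad\text{and}\qquad X_{r+1}\xrightarrow{(t,j-1)}B.$$
\end{itemize}
The system is generated recursively from the \emph{main box} $A_0\xrightarrow{(t_0,J)}B_0$, where $t_0$ is the root of $Z$ and $A_0$ is required to be empty.

We measure a set together with its predecessors. Let $V'=\{v'\mid v\in V\}$ be a disjoint copy of $V$, and for $X\subseteq V$ put
$$\widehat X=X\cup\{v'\mid v\in\Pre(X)\}.$$
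The map $X\mapsto\widehat X$ preserves inclusion. A solution of the system is \emph{balanced} if $|\widehat B\setminus\widehat A|<2^j$ for every box $A\xrightarrow{(t,j)}B$.

\begin{proposition}\label{prop:system}
Every solution satisfies $B_0\subseteq W$, and some balanced solution satisfies $B_0=W$.
\end{proposition}

\begin{proof}
Take a solution. We show that $A\sqsubseteq B$ for every box, starting from the innermost ones. If $j=0$, then $A=B$. If $t$ is winning, then $X_i\sqsubseteq B$ and $X_i\subseteq A\cup(B\setminus U_{s_i})$, and we apply (P1) and Lemma~\ref{lem:unfold}(1). If $t$ is losing, we apply (P2) and (P3). For the main box we get $\emptyset\sqsubseteq B_0$, so $B_0\subseteq W$.

For the second assertion, consider a box of type $(t,j)$. Call values $A,B$ of its ports \emph{admissible} if
$$A\sqsubseteq B,\qquad B\setminus A\subseteq U_t,\qquad|\widehat B\setminus\widehat A|<2^j.$$
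The values $\emptyset,W$ are admissible for the main box. It thus suffices to extend admissible values to the inner unknowns of a box, so that its constraints hold and its sub-boxes receive admissible values.

If $A=B$, give this value to all inner unknowns. This covers the case $j=0$. Assume now that $A\neq B$. If $t$ is winning, take $X_i=A\cup(B\setminus U_{s_i})$ and use Lemma~\ref{lem:unfold}(1).

If $t$ is losing, take the sequence $C_0,\ldots,C_e$ of Lemma~\ref{lem:unfold}(2), and let $l<e$ be the largest index with $|\widehat{C_l}\setminus\widehat A|<2^{j-1}$. Either $l+1=e$ or $|\widehat{C_{l+1}}\setminus\widehat A|\geq2^{j-1}$. In both cases $|\widehat B\setminus\widehat{C_{l+1}}|<2^{j-1}$. Choose $i$ with $C_{l+1}\setminus C_l\subseteq U_{s_i}$. If there is none, then $C_{l+1}\setminus C_l\subseteq\Pre(C_l)$, and we let $i=r+1$. Put
$$X_0=\cdots=X_{i-1}=C_l,\qquad X_i=\cdots=X_{r+1}=C_{l+1}.$$
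The constraints hold. Since $A\sqsubseteq C_l\sqsubseteq C_{l+1}\sqsubseteq B$ by (P2), all sub-boxes receive admissible values.
\qed\end{proof}

\paragraph{\bf Solving the system with few edges.~}
The usual propagation algorithm finds the greatest solution at a cost of $O(|E|)$ for each occurrence of $\Pre$. By Proposition~\ref{prop:system}, it is enough to find \emph{some} solution that contains every balanced solution, and this is cheaper. Let $r_t$ be the number of children of $t$.

\begin{proposition}\label{prop:sparse}
One can compute a solution that contains every balanced solution, unknown by unknown, in time $O\big(|V|\cdot\sum(r_t+1)2^j\big)$. The sum has one term for each box, and $(t,j)$ is the type of that box.
\end{proposition}

\begin{proof}
We turn each edge $(u,w)\in E$ into an \emph{arc} on $V\cup V'$, namely
$$u'\to w\quad\text{if }u\in V_2,\qquad\qquad w\to u'\quad\text{if }u\in V_1.$$
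By the definition of $\Pre$, every set $\widehat X$ is \emph{closed}: if $y\in\widehat X$ and $y\to z$, then $z\in\widehat X$. In a balanced solution, each element of $\widehat B$ is therefore the source of fewer than $2^j$ arcs that end outside $\widehat A$. A box will store only arcs that end outside $\widehat A$, and at most $2^j$ of them per source.

\smallskip\noindent\emph{The algorithm.}
We add an outermost box, the \emph{frame}, with lower port $A_0$, inner unknown $B_0$, and the main box as its only sub-box. Every unknown except $A_0$ is now an inner unknown of exactly one box. We maintain:
\begin{itemize}
\item for each unknown $X$, a decreasing set $S_X$, initially $V\cup V'$, except that $S_{A_0}=\emptyset$;
\item for each box $\beta$, an increasing set $R_\beta$ of arcs and an increasing set $K_\beta\subseteq V\cup V'$ of \emph{blocked} elements.
\end{itemize}
For the frame, $R_\beta$ is always the set of all arcs and $K_\beta$ is always empty. For the other boxes, both sets are initially empty. We apply the following rules as long as one of them changes something.
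\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item For a constraint $Y\subseteq X$, delete from $S_Y$ any element outside $S_X$. For a constraint $Y\subseteq X\cup U$ with $U$ a fixed set, delete from $S_Y$ any $v\in V$ outside $S_X\cup U$. For a constraint $Y\subseteq X\cup\Pre(T)$, delete from $S_Y$ any $v\in V$ with $v\notin S_X$ and $v'\notin S_T$.
\end{enumerate}
In the next two rules, $\beta$ is a sub-box of $\gamma$, of type $(t,j)$ and with lower port $A$.
\begin{enumerate}[label=(R\arabic*),leftmargin=*,start=2]
\item If $y\to z$ is in $R_\gamma$, if $z\notin S_A$, and if $y$ is the source of fewer than $2^j$ arcs of $R_\beta$, add $y\to z$ to $R_\beta$.
\item If $y\in K_\gamma$, or if $y$ is the source of $2^j$ arcs of $R_\beta$, add $y$ to $K_\beta$.
\end{enumerate}
In the last two rules, $\beta$ is any box, possibly the frame, $A$ is its lower port and $X$ is one of its inner unknowns.
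\begin{enumerate}[label=(R\arabic*),leftmargin=*,start=4]
\item If $y\in K_\beta$, or if some arc $y\to z$ of $R_\beta$ has $z\notin S_X$, delete $y$ from $S_X$.
\item If $u\in V_1$, if $u'\notin S_A$, and if no arc $w\to u'$ of $R_\beta$ has $w\in S_X$, delete $u'$ from $S_X$.
\end{enumerate}
Rule (R5) is applied, one deletion at a time, \emph{only when none of} (R1)--(R4) \emph{changes anything}. At such a moment, every box $\beta$ with lower port $A$ has the following property:
\begin{equation}\label{eq:star}
\text{each arc $y\to z$ with $y\notin K_\beta$ and $z\notin S_A$ belongs to $R_\beta$.}
\end{equation}
This is clear for the frame. Let $\beta$ be a sub-box of a box $\gamma$ that satisfies~\eqref{eq:star} and has lower port $A_\gamma$. The unknown $A$ is either $A_\gamma$ or an inner unknown of $\gamma$, so $S_{A_\gamma}\subseteq S_A$ by (R1). Also $K_\gamma\subseteq K_\beta$ by (R3). Hence the arc is in $R_\gamma$. As $y\notin K_\beta$, rule (R3) shows that $y$ is the source of fewer than $2^j$ arcs of $R_\beta$. Since (R2) changes nothing, the arc is in $R_\beta$.

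\smallskip\noindent\emph{No balanced solution is lost.}
Fix a balanced solution, and identify each unknown with its value in it. We show that two invariants hold throughout: $\widehat X\subseteq S_X$ for every unknown $X$, and $K_\beta\cap\widehat B=\emptyset$ for every box $\beta$ with upper port $B$.
\begin{itemize}
\item Rule (R1) preserves the invariants because the solution satisfies the constraints. Rule (R2) does not affect them.
\item Consider (R3). The upper port $B$ of $\beta$ is included in that of $\gamma$, unless $\gamma$ is the frame, in which case $K_\gamma=\emptyset$. So $y\in K_\gamma$ implies $y\notin\widehat B$. Suppose instead that $y$ is the source of $2^j$ arcs of $R_\beta$. Their targets are distinct and lie outside $S_A\supseteq\widehat A$. If $y$ were in the closed set $\widehat B$, they would all lie in $\widehat B\setminus\widehat A$, which has fewer than $2^j$ elements.
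\item Rule (R4) deletes no element of $\widehat X$, because $\widehat X$ is closed and avoids $K_\beta$.
\item Consider (R5), and suppose that $u'\in\widehat X$. Then $u$ has a successor $w\in X$. We have $w\in S_X$, $w\notin K_\beta$ and $u'\notin S_A$. By~\eqref{eq:star} the arc $w\to u'$ is in $R_\beta$, so the rule does not apply.
\end{itemize}

\smallskip\noindent\emph{The output is a solution.}
When no rule changes anything, we output the sets $S_X\cap V$. By (R1), they form a solution provided that, for every unknown $X$,
\begin{equation}\label{eq:pre}
u'\in S_X\quad\text{implies}\quad u\in\Pre(S_X\cap V).
\end{equation}
This is trivial for $A_0$. We proceed from the outer boxes inwards. Let $X$ be an inner unknown of a box $\beta$ whose lower port $A$ satisfies~\eqref{eq:pre}, and let $u'\in S_X$. Recall that $S_A\subseteq S_X$.

Suppose that $u\in V_2$, and let $w$ be a successor of $u$. If $w\in S_A$, then $w\in S_X$. Otherwise, since $u'\notin K_\beta$ by (R4), the arc $u'\to w$ is in $R_\beta$ by~\eqref{eq:star}, and (R4) gives $w\in S_X$.

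Suppose that $u\in V_1$. If $u'\in S_A$, then $u\in\Pre(S_A\cap V)\subseteq\Pre(S_X\cap V)$. Otherwise $u$ has a successor in $S_X$ by (R5). This proves~\eqref{eq:pre}.

\smallskip\noindent\emph{Running time.}
We store the sets $S_X$ and $K_\beta$ as arrays. We store each $R_\beta$ in lists indexed by source and in lists indexed by target, together with the lengths of these lists. For each inner unknown $X$ of $\beta$ and each $u\in V_1$, a counter holds the number of arcs $w\to u'$ of $R_\beta$ with $w\in S_X$.

Candidate rule applications wait in two queues, one for (R1)--(R4) and one of lower priority for (R5). They are tested again, in constant time, when they are taken out. After each change we update the counters and enqueue the applications that it may enable. In particular, a candidate for (R5) is enqueued at the start, when $u'$ leaves $S_A$, and when its counter drops to zero.

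A box $\beta$ of type $(t,j)$ has $O(r_t+1)$ constraints, inner unknowns and sub-boxes. Each of them accounts for $O(|V|)$ work, for initialization and for being told of deleted or blocked elements. Each of them also examines a given arc of $R_\beta$ only $O(1)$ times: when the arc enters $R_\beta$, and when one of its ends leaves the relevant set. That set is $S_X$ for an inner unknown $X$, and the set of the lower port for a sub-box. Finally, arcs never leave $R_\beta$, and $|R_\beta|\leq2|V|\cdot2^j$. The box thus costs $O((r_t+1)2^j|V|)$. The frame costs $O(|E|)=O(2^J|V|)$, which is covered by the term of the main box.
\qed\end{proof}

\paragraph{\bf Proofs of Theorems~\ref{thm:tree} and~\ref{thm:main}.~}
It remains to count the boxes and to build a decomposition tree for the threshold objective.

\begin{proof}[of Theorem~\ref{thm:tree}]
By Proposition~\ref{prop:system}, the solution computed in Proposition~\ref{prop:sparse} has $B_0=W$.

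Fix a node $t$, and let $a\leq h$ be the number of losing nodes on the path from the root to $t$, both ends included. A box of type $(t,j)$ is reached from the main box by moving along this path and lowering the second component $J-j$ times. It is determined by the number of lowerings made at each of the $a$ losing nodes, and by a choice between two sub-boxes for each lowering. There are $\binom{a+J}{a}$ tuples of $a$ natural numbers with sum at most $J$. A tuple with sum $J-j$ gives at most $2^{J-j}$ boxes. So the sum of $2^j$ over all boxes whose node is $t$ is at most $2^J\binom{h+J}{h}$. We conclude with $\sum_t(r_t+1)<2|Z|$ and $2^J\leq4|V|$.
\qed\end{proof}

We will use the following consequence of the binomial theorem, valid for all $x>0$:
\begin{equation}\label{eq:binom}
\binom{h+J}{h}\leq(1+x)^J\,(1+1/x)^h.
\end{equation}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $Z_i$ be the tree of $\Omega_i$ from Proposition~\ref{prop:trees}, with height $h_i$ and $L_i$ leaves. We build a tree $Z$ whose nodes are labeled by tuples $(t_1,\ldots,t_n)$ with $t_i\in Z_i$. The root is labeled by the tuple of roots. A node has one child for each way of replacing a single $t_i$ by one of its children. It carries the set $\bigcap_iU_{t_i}$. It is winning if $\mu\precsim\nu$, where $\nu_i=1$ exactly when $t_i$ is winning.

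Suppose that $\Inf(\pi)$ is included in the set of this node but not in the set of any child. Then the same holds for each $t_i$ in $Z_i$, so $\pi$ has payoff $\nu$. Hence $Z$ is a decomposition tree of the threshold objective. Its height is $H=\sum_ih_i\leq2m$. A branch of $Z$ interleaves one branch of each $Z_i$, so $Z$ has at most
$$\frac{H!}{h_1!\cdots h_n!}\cdot L_1\cdots L_n$$
leaves. This number is $m!$ for Muller objectives and at most $n^m$ for parity objectives. For Rabin or Streett objectives with $k_1,\ldots,k_n$ pairs, it is
$$(2m)!\prod_i\frac{k_i!}{(2k_i)!}\;\leq\;\frac{(2m)!}{\prod_ik_i!}\;\leq\;4^m\,m!\,\frac{m!}{\prod_ik_i!}\;\leq\;4^m\,m!\,n^m.$$
Thus $|Z|\leq(2m+1)4^mF$, and $Z$ is built in time $|Z|\cdot|V|\cdot m^{O(1)}$. Theorem~\ref{thm:tree} with $h=2m+1$ gives the bound for fixed $m$. The general bound follows from~\eqref{eq:binom} with $1+x=2^\eps$.
\qed\end{proof}

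For one objective, Proposition~\ref{prop:trees} and Theorem~\ref{thm:tree} give the following bounds. In the first two items, we exchange the players if this lowers $h$. In the last two, we use that the trees have $O(k!)$ and $O(d!)$ nodes.

\begin{corollary}\label{cor:single}
The winning region can be computed in time
\begin{enumerate}
\item $O(|V|^2\log^{\lfloor d/2\rfloor}|V|)$ in parity games with a fixed number $d$ of colors;
\item $O\big(k!\binom{k+J}{J}|V|^2\big)$ in Rabin and Streett games with $k$ pairs;
\item $O\big(d!\binom{d+1+J}{J}|V|^2\big)$ in Muller games with $d$ colors and in Boolean B\"uchi games with $d$ variables.
\end{enumerate}
\end{corollary}

\begin{remark}
The other objectives studied in~\cite{BHR} are easier when the preorder is monotonic. For reachability, safety and co-B\"uchi objectives, the bounds of~\cite{BHR} are already within $2^{O(n)}|V|^2$. The same bound holds for B\"uchi objectives. Indeed, the threshold objective is then the intersection, over the at most $2^n$ payoffs $\nu$ with $\mu\not\precsim\nu$, of the B\"uchi objectives $\bigcup_{i:\nu_i=0}\Omega_i$, and an intersection of $k$ B\"uchi objectives is solved in time $O(k|V|^2)$~\cite{CDHL}.

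An explicit Muller objective is given by the list of the allowed sets $\Inf(\pi)$. Unless $\mu\precsim0^n$, which is a trivial case, the threshold objective is given by a sublist of the union of the $n$ lists. Since explicit Muller games are solved in polynomial time~\cite{Horn}, so is the threshold problem, for every monotonic preorder.
\end{remark}

\section{Lexicographic games}\label{sec:lexi}

For the lexicographic preorder, most of the interleavings in the previous tree are unnecessary.

\begin{theorem}\label{thm:lexi}
(1) For lexicographic games, Theorem~\ref{thm:main} holds with $F=m!$ for Rabin and Streett objectives, and with $F=n^{m/2}$ for parity objectives. (2) For all fixed $n$ and $\eps>0$, the threshold problem for lexicographic parity games is solved in time $(n+\eps)^{m/2}\cdot|V|^{O(1)}$.
\end{theorem}

The greatest payoff that $\PO$ can ensure from a vertex is found bit by bit with $n$ threshold tests~\cite{BHR}, so the same bounds hold for computing it.

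\paragraph{\bf Adding one objective.~}
We say that a decomposition tree has \emph{span} at most $w$ if each branch has at most $w$ winning nodes and at most $w$ losing nodes. An alternating tree of height at most $2p$ has span at most $p+1$.

\begin{lemma}\label{lem:add}
Suppose that $\Omega$ has an alternating decomposition tree $Z$ with $L$ leaves and height at most $2p$, and that $\Omega'$ has a decomposition tree $Z'$ with $L'$ leaves and span at most $w$. Then each of $\Omega\cap\Omega'$ and $\Omega\cup\Omega'$ has a decomposition tree with at most $\binom{w+p}{p}LL'$ leaves and span at most $w+p+1$.
\end{lemma}

\begin{proof}
By complementation it suffices to treat $\Omega\cap\Omega'$. The nodes are labeled by pairs $(t,t')$, starting from the pair of roots. Such a node carries $U_t\cap U_{t'}$ and is winning if both $t$ and $t'$ are. Its children are obtained by replacing, in all possible ways,
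\begin{itemize}
\item $t$ by a child, if $t$ is losing;
\item $t'$ by a child, if $t$ is winning and $t'$ is losing;
\item either $t$ or $t'$ by a child, if both are winning.
\end{itemize}
A play as in Definition~\ref{def:tree} is outside $\Omega$ in the first case, outside $\Omega'$ in the second, and in $\Omega\cap\Omega'$ in the third. So this is a decomposition tree.

A branch projects into a branch of $Z$ and a branch of $Z'$. Once these two are fixed, the only freedom is in the third case. There, $t$ is replaced at most $p$ times in total, each time while $t'$ is one of at most $w$ winning nodes. The branch is determined by the multiset of these nodes $t'$, and there are at most $\binom{w+p}{p}$ such multisets.

Along a branch, each winning node has a component that occurs in no earlier winning node. There are thus at most $w+p+1$ of them. Each losing node $t$ occurs at most once, and each losing node $t'$ occurs at most once together with a winning $t$. So there are also at most $w+p+1$ losing nodes.
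\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:lexi}]
The threshold $0^n$ is trivial, and the objectives after the last $1$ of $\mu$ play no role. We thus assume that $\mu_n=1$. The threshold objective is then $\Theta_1$, where $\Theta_n=\Omega_n$ and, for $i<n$,
$$\Theta_i=\Omega_i\cap\Theta_{i+1}\ \text{ if }\mu_i=1,\qquad\Theta_i=\Omega_i\cup\Theta_{i+1}\ \text{ if }\mu_i=0.$$
By Proposition~\ref{prop:trees}, $\Omega_i$ has an alternating tree with $L_i$ leaves and height at most $2p_i$. Here $(p_i,L_i)=(\lfloor d_i/2\rfloor,1)$ for a parity objective with $d_i$ colors, and $(p_i,L_i)=(k_i,k_i!)$ for $k_i$ pairs. Let $p=\sum_ip_i$ and $w_i=\sum_{l\geq i}(p_l+1)$, with $w_{n+1}=0$. By Lemma~\ref{lem:add}, $\Theta_i$ has a tree of span at most $w_i$. As $w_i\geq n-i+1$, the number of leaves for $\Theta_1$ is at most
$$\prod_{i=1}^nL_i\binom{w_{i+1}+p_i}{p_i}=\frac{(p+n)!}{w_1\cdots w_n}\prod_{i=1}^n\frac{L_i}{p_i!}\leq\binom{p+n}{n}\,p!\prod_{i=1}^n\frac{L_i}{p_i!}\leq\binom{m+n}{n}F.$$
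The span is at most $p+n\leq2m$, so a branch has at most $4m$ nodes. The intermediate trees obey the same bounds, and each node is built in time $O(|V|)$.

We now apply Theorem~\ref{thm:tree} with $h=2m$. For (1), we use $\binom{m+n}{n}\leq4^m$ and~\eqref{eq:binom} with $1+x=2^\eps$. For (2), we use $\binom{m+n}{n}\leq(m+1)^n$ and~\eqref{eq:binom} with a large enough constant $x$.
\qed\end{proof}

\section{Lower bounds}\label{sec:lower}

Let $\QSAT_q$ be the following problem. Given a Boolean circuit $\varphi$ whose inputs form $q$ blocks $x^1,\ldots,x^q$ of $N$ bits each, decide whether $\exists x^1\,\forall x^2\,\exists x^3\cdots\varphi(x^1,\ldots,x^q)$ holds. Thus $\QSAT_1$ is circuit satisfiability. Exhaustive search takes time $2^{qN}|\varphi|^{O(1)}$. We call an algorithm \emph{fast} if it takes time $2^{(1-\delta)qN}|\varphi|^{O(1)}$ for some $\delta>0$.

\begin{theorem}\label{thm:lower}
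Let $0<\eps<1$ and $c\geq1$.
\begin{enumerate}
\item The threshold problem requires time $\Omega(|V|^2)$, even for one B\"uchi objective.
\item Suppose that, for some row of Table~\ref{table:main}, the threshold problem with monotonic preorders is solved in time $O(F^{1-\eps}\cdot c^m\cdot|V|^c)$. Then $\QSAT_q$ has a fast algorithm, with $q$ as in the table. For the two rows with $F=m!$, it suffices that the algorithm handles $n=1$.
\item Suppose that, for some fixed $n\geq2$, the threshold problem for lexicographic parity games is solved in time $O((n-\eps)^{m/2}\cdot|V|^c)$. Then $\QSAT_1$ has a fast algorithm.
\end{enumerate}
\end{theorem}

The proof rests on a general lemma. It says that a game on a small graph can simulate any finite game played down a Zielonka tree, provided that a circuit decides who wins at the leaves.

\paragraph{\bf Chain games.~}
Let $D$ be a product of $n$ finite intervals of integers, ordered componentwise, and let $f\colon D\to\{0,1\}$ be non-constant. A coloring $p\colon V\to D$ defines the objective
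$$\Omega_f=\{\pi\mid f(\min p(\Inf(\pi)))=1\},$$
where the minimum is taken componentwise. The threshold objective of an ordered parity game has this form.

A \emph{successor} of $a\in D$ is a minimal element of $\{a'\geq a\mid f(a')\neq f(a)\}$. A \emph{chain} is a sequence that starts at the least element of $D$, moves to a successor at each step, and ends at an element without successor. Let $g$ map chains to $\{0,1\}$. In the \emph{chain game} of $g$, the players build a chain $\rho$. The successor of $a$ is chosen by $\PO$ if $f(a)=0$ and by $\PT$ if $f(a)=1$, and $\PO$ wins if $g(\rho)=1$.

\begin{lemma}\label{lem:chain}
Suppose that we are given the table of $f$ and a circuit that computes $g(\rho)$ from the characteristic vector of $\rho$ in $\{0,1\}^D$. Then we can build in polynomial time a game structure, a coloring $p$ and a vertex $v_0$ such that $\PO$ ensures $\Omega_f$ from $v_0$ if and only if he wins the chain game of $g$.
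\end{lemma}

\begin{proof}
For a chain $\rho$, define $\alpha_\rho\in\{0,1\}^D$ by $\alpha_\rho(z)=f(a)$, where $a$ is the last element of $\rho$ with $a\leq z$. We first build a \emph{monotone} circuit $\Psi$ with inputs $(y_z)_{z\in D}$ such that $\Psi(\alpha_\rho)=g(\rho)$ for all chains $\rho$.

Let $a$ be in $\rho$ and let $a'$ be a successor of $a$. Distinct successors of $a$ are incomparable. Hence $\alpha_\rho(a')\neq f(a)$ if $a'$ comes next in $\rho$, and $\alpha_\rho(a')=f(a)$ otherwise. The statement that $a'$ comes next, and its negation, are therefore expressed by
$$\begin{array}{lll}
\mathsf{next}(a,a')=y_{a'}, & \mathsf{skip}(a,a')=\bigvee_{a''}y_{a''} & \quad\text{if }f(a)=0,\\[2pt]
\mathsf{next}(a,a')=\bigwedge_{a''}y_{a''},\qquad & \mathsf{skip}(a,a')=y_{a'} & \quad\text{if }f(a)=1,
\end{array}$$
where $a''$ ranges over the other successors of $a$. Put $\mathsf{in}=1$ and $\mathsf{out}=0$ at the least element of $D$. For every other $a'$, put
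$$\mathsf{in}(a')=\bigvee_a\big(\mathsf{in}(a)\wedge\mathsf{next}(a,a')\big),\qquad
\mathsf{out}(a')=\bigwedge_a\big(\mathsf{out}(a)\vee\mathsf{skip}(a,a')\big),$$
where $a$ ranges over the elements that have $a'$ as a successor. By induction along the order of $D$, on input $\alpha_\rho$ these gates compute the characteristic vector of $\rho$ and its complement. We obtain $\Psi$ by pushing the negations of the circuit for $g$ down to its inputs and plugging in these gates. Gates without arguments are treated as constants.

The vertices of the game are the gates, inputs and constants of $\Psi$, and $v_0$ is the output. Disjunctions belong to $\PO$ and conjunctions to $\PT$. A gate has an edge to each of its arguments and is colored by the greatest element of $D$. The input $y_z$ has color $z$ and a single edge, back to $v_0$. A constant has only a self-loop, and a color at which $f$ equals that constant.

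Suppose that $\PO$ wins the chain game, and let $T$ be the tree of the prefixes of chains that are consistent with a winning strategy. In the game on the graph, $\PO$ remembers a leaf $\rho$ of $T$, as in~\cite{DJW}. A \emph{round} starts at $v_0$. Since $\Psi(\alpha_\rho)=1$, he can keep the play on vertices of value $1$. So either the play reaches the constant $1$ and he wins, or the round ends at an input $y_z$ with $\alpha_\rho(z)=1$. In the latter case, the \emph{anchor} of the round is the prefix of $\rho$ that ends at its last element $a\leq z$. We have $f(a)=1$, so the anchor has a child in $T$ for every successor of $a$. If the anchor is $\rho$ itself, $\PO$ keeps $\rho$. Otherwise $\rho$ lies below one child of the anchor, and he replaces $\rho$ by a leaf below the next child, in a fixed cyclic order.

Consider a play $\pi$ with infinitely many rounds, and let $l$ be the least length of an anchor that occurs infinitely often. From some round on, all anchors have length at least $l$, so the prefix of $\rho$ of length $l$ no longer changes. This prefix is the anchor infinitely often. Let $a$ be its last element, so that $f(a)=1$. All colors seen from then on are $\geq a$. By the cyclic rule, for each successor $a'$ of $a$, infinitely many rounds end at an input $y_z$ with $z\not\geq a'$. Hence $\min p(\Inf(\pi))$ is above $a$ but above no successor of $a$. It follows that $f$ takes the value $f(a)=1$ there, and $\pi\in\Omega_f$.

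If $\PT$ wins the chain game, the same argument with $0$ and $1$ exchanged shows that he ensures the complement of $\Omega_f$.
\qed\end{proof}

\paragraph{\bf Encoding quantifiers in chains.~}
Let $\mathcal W(r,k)$ be the set of words over $r$ letters in which each letter occurs $k$ times. By Stirling's formula,
\begin{equation}\label{eq:words}
\log|\mathcal W(r,k)|=\log\frac{(rk)!}{(k!)^r}\sim kr\log r,
\end{equation}
both for fixed $k$ and $r\to\infty$, and for fixed $r\geq2$ and $k\to\infty$. We give two families of functions $f$, with some moves declared \emph{legal}. When both players move legally, the chain game consists in choosing $q$ words of $\mathcal W(r,k)$ in turn, with $\PO$ choosing first.

\smallskip\noindent\emph{First family ($q=1$).}
Let $n=r$ and $D=\{1,\ldots,2k+1\}^r$, and let $f(a)=1$ if some coordinate of $a$ is even. This is the lexicographic threshold $0^{n-1}1$. When all coordinates are odd, a move of $\PO$ increments one coordinate that is not yet maximal. The only move of $\PT$ is then to increment that coordinate again. All moves are legal, and the choices of $\PO$ spell an arbitrary word of $\mathcal W(r,k)$.

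\smallskip\noindent\emph{Second family (any $q$).}
There are $n=kr+r+1$ coordinates, each with a weight:
\begin{itemize}
\item $kr$ \emph{data} coordinates, with weight $1$ and range $\{1,\ldots,q+1\}$;
\item $r$ \emph{clocks}, with weight $k$ and range $\{0,\ldots,q\}$;
\item one \emph{switch}, with weight $1$ and range $\{0,\ldots,q\}$.
\end{itemize}
Let $w(a)$ be the total weight of the even coordinates of $a$, let $\theta=kr+1$, and let $f(a)=1$ if $w(a)\geq\theta$. This is a threshold objective for the monotonic preorder that compares payoffs by their weighted sums.

A legal chain has $q$ phases, and each phase increments every coordinate once. In an odd phase, $\PO$ is the \emph{chooser} and $\PT$ is the \emph{follower}. In an even phase the roles are exchanged. For $i=1,\ldots,r$, the follower increments clock $i$, and the chooser replies by incrementing $k$ data coordinates not yet used in this phase. The follower then increments the switch, which ends the phase.

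An odd phase starts with odd data, even clocks and an even switch. The value of $w$ goes $r$ times from $\theta$ to $\theta-k$ and back, and then to $\theta-1$. In an even phase, $w$ goes $r$ times from $\theta-1$ to $\theta-1+k$ and back, and then to $\theta$. So each legal move is made by the right player and changes $f$, whereas incrementing a proper subset of its coordinates does not change $f$. It is therefore a move to a successor. After $q$ phases the chain ends at the greatest element of $D$. In each phase the follower has no legal choice, and the chooser assigns a step $i$ to each data coordinate. This assignment is an arbitrary word of $\mathcal W(r,k)$.

\begin{proof}[of Theorem~\ref{thm:lower}]
(1) Take two disjoint cliques of equal size that belong to $\PO$, with $v_0$ in the first and the second as target set. He loses, but he wins as soon as one edge leads from the first clique to the second. An algorithm must thus read $\Omega(|V|^2)$ entries of the adjacency matrix or lists.

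(2) Consider an instance $\varphi$ of $\QSAT_q$ and one of the two families. Fix a constant $k$, and let $r$ be least with $|\mathcal W(r,k)|\geq2^N$. Then $N\sim kr\log r$ by~\eqref{eq:words}. Map each word to its rank in alphabetical order, taken modulo $2^N$. This map is onto $\{0,1\}^N$, and it is computed in polynomial time by summing multinomial coefficients.

Define $g$ as follows. If a chain contains an illegal move, the player who made the first one loses. Otherwise the chain gives $q$ words, hence $q$ blocks of bits, and $g$ is the value of $\varphi$ on these blocks. Then $\PO$ wins the chain game if and only if the instance is true. A circuit for $g$ is built in time polynomial in $|D|+|\varphi|$, and $|D|=2^{O(r)}=2^{o(N)}$. So Lemma~\ref{lem:chain} yields an equivalent ordered parity game in time $2^{o(N)}|\varphi|^{O(1)}$. We adapt it to each row of the table.
\begin{itemize}
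\item \emph{Lexicographic parity.} The first family has $m=(2k+1)r$, so $\log F\sim(k+\frac12)\,r\log r$.
\item \emph{One Rabin objective.} In the first family with $k=1$, $\Omega_f$ is a Rabin objective with $m=r$ pairs: $E_i$ and $F_i$ consist of the vertices whose $i$-th color is $1$ and $2$, respectively. So $\log F\sim r\log r\sim N$.
\item \emph{Ordered parity.} The second family has $m=(q+1)n$, so $\log F\sim(q+1)(k+1)\,r\log r$.
\item \emph{Ordered Rabin.} Take the second family with $q=2$. A parity objective with colors $1,2,3$ is a Rabin objective with one pair, and one with colors $0,1,2$ is a Rabin objective with two pairs. So $m=kr+2(r+1)$ and $\log F\sim2(k+2)\,r\log r$.
\item \emph{Streett.} In the two Rabin cases, exchange the owners of all vertices and complement each objective. In the second family the total weight is $2\theta-1$, so $w<\theta$ holds exactly when the satisfied complements weigh at least $\theta$. By determinacy, the answer is reversed in both cases.
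\item \emph{One Muller objective.} Take the second family with $q=1$. Then $\Omega_f$ depends only on which coordinates take their lower value infinitely often. Give color $0$ to every vertex, and make each visit to it pass first through a path that shows color $i$ for each coordinate $i$ in which it has the lower value. We obtain a Muller objective with $m=n+1$ colors, so $\log F\sim(k+1)\,r\log r$.
\end{itemize}
Recall that $qN\sim qkr\log r$. In every case we can make the limit of $\log F/(qN)$ as close to $1$ as we wish. It equals $1$ for one Rabin or Streett objective. Otherwise we take $k$ large, and for ordered parity games we also take $q$ large. We fix these constants so that $F^{1-\eps}\leq2^{(1-\eps/2)qN}$ for large $N$. As $m=O(r)=o(N)$, the assumed algorithm decides the instance in time $2^{(1-\eps/2)qN+o(N)}|\varphi|^{O(1)}$.

(3) Use the same reduction with the first family, now with $r=n$ fixed and $k$ least such that $|\mathcal W(n,k)|\geq2^N$. Then $|D|$ is polynomial in $N$, and $N\sim kn\log n\sim\frac m2\log n$ by~\eqref{eq:words}. Hence $(n-\eps)^{m/2}\leq2^{(1-\delta)N}$ for some $\delta>0$ and all large $N$.
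\qed\end{proof}

\section{Conclusion}

For fixed parameters, ordered parity, Rabin, Streett and Muller games are solved within a polylogarithmic factor of the time needed to read a dense graph. The exponent of the parameter factor $F$ is also optimal, unless exhaustive search for plain or quantified circuit satisfiability can be beaten exponentially.

Several questions remain. Our algorithm gains nothing over~\cite{HJP} when $|E|=O(|V|)$, and for such graphs we know of no $O(|V|^{2-\eps})$ algorithm even for one B\"uchi objective. It also uses as much space as time. For the second and third rows of Table~\ref{table:main}, our reductions need more than one quantifier block and a growing number of objectives. In particular, for a fixed number of parity objectives, we have matching bases of the exponential for the lexicographic preorder, but not for arbitrary preorders.

\end{document}
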